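\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Polynomial lattices and pro-isomorphic zeta functions]{Lattices
  of polynomials and the pro-isomorphic zeta functions of a family of
  class-$2$ nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Pro-isomorphic zeta functions count the finite-index subgroups of a
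  group that have the same profinite completion as the group itself.
  Berman, Klopsch and Onn found all local factors of these functions
  for a two-parameter family $\Delta_{m,n}$ of class-$2$ nilpotent
  groups, by integrating over an algebraic automorphism group.

  We give a short, elementary proof of their formula, for all $m,n$
  and all primes.  The automorphisms are obtained from the elements of
  rank one for the commutator map, which are evaluations of
  polynomials at points.  The subgroups are then counted directly, in
  terms of indices of lattices spanned by monomials.  Neither $p$-adic
  integration nor the structure theory of algebraic groups is needed.
\end{abstract}

\maketitle

\section{Introduction}

Among the zeta functions that Grunewald, Segal and Smith~\cite{GSS}
attached to a finitely generated, torsion-free nilpotent group
$\Gamma$ is the \emph{pro-isomorphic zeta function}
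\[
\zeta^\wedge_\Gamma(s) = \sum_H \lvert \Gamma : H \rvert^{-s},
\]
where $H$ runs over the finite-index subgroups whose profinite
completion is isomorphic to $\widehat{\Gamma}$.  It is the product,
over all primes $p$, of the \emph{local factors}
$\zeta^\wedge_{\Gamma,p}(s)$ in which only subgroups of $p$-power
index are counted.

Berman, Klopsch and Onn~\cite{BKO} computed these factors for a family
of groups $\Delta_{m,n}$ that contains the Grenham groups ($m=1$) and
the indecomposable $D^*$-groups of odd Hirsch length from~\cite{GS}
($n=2$).  Berman, Glazer and Schein~\cite[Theorem~5.17]{BGS} adapted
that calculation to base extensions by rings of integers, and
Voll~\cite{Vo} counted the normal subgroups of the same groups.  The
purpose of this paper is to give a simpler proof of the main theorem
of~\cite{BKO}.

\subsection{Main result}

Fix integers $m \geq 1$ and $n \geq 2$.  Let $\mathbf{E}$ and
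$\mathbf{F}$ be the sets of vectors in $\N_0^n$ with coordinate sum
$m-1$ and $m$, respectively.  The group $\Delta_{m,n}$ has generators
$a_\ee$ ($\ee \in \mathbf{E}$), $b_\ff$ ($\ff \in \mathbf{F}$) and
$c_1,\ldots,c_n$.  Its defining relations say that
\[
[a_\ee,b_\ff] = c_i \qquad \text{if $\ff - \ee$ is the $i$th standard
  basis vector,}
\]
and that all other pairs of generators commute.  The numbers of
monomials of degrees $m-1$, $m$ and $2m-1$ in $n$ variables are
\[
r_1 = \binom{m+n-2}{m-1}, \qquad r_2 = \binom{m+n-1}{m}, \qquad
\varrho = \binom{2m+n-2}{2m-1}.
\]
We put $d = r_1 + r_2$ and note that
\begin{equation} \label{equ:r1-r2}
  r_2 - r_1 = \tbinom{m+n-2}{m}, \qquad m(r_2-r_1) = (n-1)r_1.
\end{equation}
For $w \in W = \mathrm{Sym}(n)$ let $\ell(w)$ be the number of
inversions of~$w$.  For $1 \le i \le n-1$ set $\nu_i(w) = 1$ if
$w^{-1}(i) > w^{-1}(i+1)$, and $\nu_i(w) = 0$ otherwise.  In terms of
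the root system of $\GL_n$, the function $\ell$ is the length, and
$\nu_i(w) = 1$ means that the $i$th simple root is the image under $w$
of a negative root.

\begin{theorem}[{Berman, Klopsch and Onn
    \cite[Theorem~1.4]{BKO}}] \label{thm:main}
  For every prime $p$,
  \[
  \zeta^\wedge_{\Delta_{m,n},p}(s) = \frac{\sum_{w \in W} p^{-\ell(w)}
    \prod_{i=1}^{n-1} X_i^{\,\nu_i(w)}}
  {(1-\widetilde{X}_0)(1-\widetilde{X}_n) \prod_{i=1}^{n-1} (1-X_i)}.
  \]
  Here $X_i = p^{A_i - B_i s}$ and
  $\widetilde{X}_j = p^{\widetilde{A}_j - \widetilde{B}_j s}$, where,
  for $0 \le i \le n$,
  \begin{align*}
    A_i & = i(n-i) + d \big( (m-1)n + i \big) + C_i, \\
    B_i & = (1+r_1) \big( (m-1)n + i \big) - m(m-1)(r_2-r_1), \\
    C_i & = \sum\nolimits_{j=1}^i \Big( 1 +
          \tfrac{(m-1)(i-j+1)}{n-j+1} \Big) \tbinom{m+j-2}{m-1}
          \tbinom{m+n-j-1}{m-1},
  \end{align*}
  and
  \[
  \widetilde{A}_0 = nd, \qquad \widetilde{A}_n = nd + \varrho, \qquad
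  \widetilde{B}_0 = r_1 + n, \qquad \widetilde{B}_n = r_2 + n.
  \]
  Moreover, $(A_0,B_0) = (m-1)(\widetilde{A}_0,\widetilde{B}_0)$ and
  $(A_n,B_n) = m(\widetilde{A}_n,\widetilde{B}_n)$.
\end{theorem}

\subsection{Methods}

The proof in \cite{BKO} has three stages.  The first finds the
automorphisms of the associated Lie algebra, by means of an echelon
form analysis of abelian ideals, an induction on $m$ and a
construction of chains of exponent vectors.  In
Section~\ref{sec:autom} we use instead that an automorphism which is
trivial on the centre must have every point evaluation as an
eigenvector.  This replaces the first two arguments at once.  The
third is replaced by the observation that a function of $2m-1$
variables which is symmetric in the first $m$ and in the last $m$ of
them is symmetric.

The second stage writes the zeta function as a $p$-adic integral,
passes to a reductive subgroup~\cite{dSL} and applies the
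Iwahori--Matsumoto decomposition, following \cite{Ig,dSL,Be}.  We
dispense with all of this: Section~\ref{sec:count} counts the
subgroups themselves.  The third stage evaluates the integrand, using
weights, cocharacters and binomial convolutions.  In
Section~\ref{sec:comp} we write the relevant exponent as a sum of
non-negative terms, so that no cancellation has to be proved and $C_i$
appears directly in its final form.

No result of \cite{BKO} is assumed, but some ideas come from there.
The description of the commutator map by symmetric powers occurs in
the proof of \cite[Lemma~2.6]{BKO}, and the statement of
Proposition~\ref{prop:autom} is contained in \cite[Theorem~2.7]{BKO}.
The coordinates \eqref{equ:delta} and the grouping of monomials in
Section~\ref{sec:comp} have counterparts in \cite[Section~4]{BKO}.
Lemma~\ref{lem:rank-one} rests on the classical fact that
catalecticant maps of rank one come from points of the Veronese
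variety; see~\cite{IK}.  Separating a subgroup into a central and a
non-central lattice goes back to~\cite{GSS}, and summing over central
lattices by elementary divisor type is the method used for normal
subgroups in~\cite{Vo}.

\section{The commutator map and its automorphisms} \label{sec:autom}

Fix a prime $p$ and put $K = \Q_p$.  Let $P_j$ be the space of
homogeneous polynomials of degree $j$ in $P = K[t_1,\ldots,t_n]$, and
let $P_j^\vee$ be its dual.  For $x \in P_i$ and $y \in P_{i+j}^\vee$
define $x \cdot y \in P_j^\vee$ by $(x \cdot y)(f) = y(xf)$.  We view
polynomials as functions on $P_1^\vee$, and write
$\ev_z \in P_m^\vee$ for evaluation at $z \in P_1^\vee$.

A \emph{lattice} in a finite-dimensional $K$-space is the $\Z_p$-span
of a basis.  For lattices $Q \subseteq P_i$ and $Q' \subseteq P_j$,
let $QQ' \subseteq P_{i+j}$ be the lattice spanned by all products;
powers are formed accordingly, with $Q^0 = \Z_p$.  The dual of $Q$ is
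$Q^* = \{ y \in P_i^\vee \mid y(Q) \subseteq \Z_p \}$.  Duality is a
bijection on lattices that reverses inclusions and preserves indices.

\begin{definition} \label{def:bracket}
  On $V = P_{m-1} \oplus P_m^\vee$ define the \emph{bracket}
  \[
  V \times V \to P_1^\vee, \qquad [(x,y),(x',y')] = x \cdot y' - x'
  \cdot y.
  \]
  An \emph{automorphism} of the bracket is a pair
  $(\sigma,\tau) \in \GL(V) \times \GL(P_1^\vee)$ such that
  $[\sigma v, \sigma v'] = \tau [v,v']$ for all $v,v' \in V$.  Put
  \[
  T = \Z_p t_1 + \ldots + \Z_p t_n, \qquad U = T^{m-1} \oplus (T^m)^*,
  \qquad Z = T^*.
  \]
  A pair of lattices $(M,N)$ is \emph{admissible} if it equals
  $(\sigma U, \tau Z)$ for some automorphism $(\sigma,\tau)$.
\end{definition}

Let $(y_\ff)$ and $(z_i)$ be the bases dual to the monomial bases
$(t^\ff)$ of $P_m$ and $(t_i)$ of~$P_1$.  Then $t^\ee \cdot y_\ff$
equals $z_i$ if $t^\ff = t^\ee t_i$, and is zero if there is no
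such~$i$.  These are the commutator relations of $\Delta_{m,n}$.  In
particular the span $[U,U]$ of all brackets is $Z$, and so $[M,M] = N$
for every admissible pair.

There are two evident kinds of automorphisms.  Each $g \in \GL(P_1)$
extends to an algebra automorphism of $P$, and acts on the dual spaces
by $y \mapsto y \circ g^{-1}$.  As $(gx) \cdot (gy) = g(x \cdot y)$,
this gives an automorphism of the bracket, which we call a
\emph{substitution}.  Next, for $c \in K^\times$ and
$\phi \in P_{2m-1}^\vee$ put
\[
\sigma_{c,\phi}(x,y) = (cx,\; c^{-1} y + cx \cdot \phi).
\]
Then $(\sigma_{c,\phi},\mathrm{id})$ is an automorphism, because
$x \cdot (x' \cdot \phi) = x' \cdot (x \cdot \phi)$.

\begin{lemma} \label{lem:rank-one}
  \textup{(1)} If $0 \ne x \in P_{m-1}$, then
  $x \cdot P_m^\vee = P_1^\vee$.

  \textup{(2)} If $0 \ne z \in P_1^\vee$, then
  $\{ v \in V \mid [v,V] \subseteq Kz \} = K \ev_z$.
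\end{lemma}

\begin{proof}
  (1) Multiplication by $x$ is an injective map $P_1 \to P_m$, so its
  transpose is surjective.

  (2) Since $n \geq 2$, part (1) shows that only elements $v = (0,y)$
  can satisfy $[v,V] \subseteq Kz$.  For these the condition says that
  $y(xu) = 0$ for all $x \in P_{m-1}$ and all $u \in P_1$ vanishing
  at~$z$.  Such products $xu$ span the kernel of $\ev_z$, as is clear
  in coordinates with $z = (1,0,\ldots,0)$.  Thus the condition is
  equivalent to $y \in K \ev_z$.
\end{proof}

\begin{proposition} \label{prop:autom}
  If $(\sigma,\mathrm{id})$ is an automorphism, then
  $\sigma = \sigma_{c,\phi}$ for some $c \in K^\times$ and
  $\phi \in P_{2m-1}^\vee$.
\end{proposition}

\begin{proof}
  We have $[\sigma v,V] = [v,V]$ for all $v$, so by
  Lemma~\ref{lem:rank-one}(2) every $\ev_z$ lies in one of the
  finitely many eigenspaces $V_1,\ldots,V_h$ of~$\sigma$.  Suppose
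  that no $V_i$ contains $P_m^\vee$.  Then for each $i$ there is a
  non-zero $f_i \in P_m$ that is annihilated by $V_i \cap P_m^\vee$.
  The non-zero polynomial $f_1 \cdots f_h$ vanishes at every point
  $z$, which is impossible as $K$ is infinite.  Hence $\sigma$ acts on
  $P_m^\vee$ as a scalar $c^{-1}$.  Since
  $\sigma_{c,\phi} = \sigma_{1,\phi} \circ \sigma_{c,0}$, we may
  replace $\sigma$ by $\sigma \circ \sigma_{c,0}^{-1}$ and assume that
  $c = 1$.

  Now $[\sigma v - v, P_m^\vee] = 0$ for all $v \in V$, and
  Lemma~\ref{lem:rank-one}(1) gives $\sigma v - v \in P_m^\vee$.
  Therefore $\sigma(x,y) = (x, y + \gamma(x))$ for a linear map
  $\gamma \colon P_{m-1} \to P_m^\vee$.  From
  $[\sigma(x,0),\sigma(x',0)] = 0$ we get
  $x' \cdot \gamma(x) = x \cdot \gamma(x')$.  In particular, for
  $u_1,\ldots,u_{2m-1} \in P_1$,
  \[
  \gamma(u_1 \cdots u_{m-1})(u_m \cdots u_{2m-1}) =
  \gamma(u_{m+1} \cdots u_{2m-1})(u_1 \cdots u_m).
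  \]
  The left-hand side is symmetric in $u_m,\ldots,u_{2m-1}$ and the
  right-hand side in $u_1,\ldots,u_m$.  This multilinear form is thus
  invariant under all adjacent transpositions, and hence equals
  $\phi(u_1 \cdots u_{2m-1})$ for some $\phi \in P_{2m-1}^\vee$.  It
  follows that $\gamma(x) = x \cdot \phi$.
\end{proof}

\begin{corollary} \label{cor:pairs}
  The admissible pairs are the pairs $(M(\Lambda,k,\phi),\Lambda^*)$,
  where $\Lambda$ is a lattice in $P_1$, $k \in \Z$,
  $\phi \in P_{2m-1}^\vee$ and
  \[
  M(\Lambda,k,\phi) = \{ (x,\, y + x \cdot \phi) \mid x \in p^k
  \Lambda^{m-1},\ y \in (p^k \Lambda^m)^* \}.
  \]
  The pair determines $\Lambda$ and $k$, and it determines $\phi$
  precisely modulo $(p^{2k} \Lambda^{2m-1})^*$.
\end{corollary}

\begin{proof}
  Every $\tau \in \GL(P_1^\vee)$ is induced by a substitution.  By
  Proposition~\ref{prop:autom}, the automorphisms are therefore the
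  substitutions $g$ followed by the maps
  $(\sigma_{c,\phi},\mathrm{id})$.  Such an automorphism takes $(U,Z)$
  to the stated pair, with $\Lambda = gT$ and $c \Z_p = p^k \Z_p$.

  We recover $\Lambda$ from $\Lambda^*$, and then $k$ from the
  projection to~$P_{m-1}$.  Finally, $\phi$ and $\phi'$ give the same
  lattice if and only if $x \cdot (\phi - \phi') \in (p^k \Lambda^m)^*$
  for all $x \in p^k \Lambda^{m-1}$, that is,
  $\phi - \phi' \in (p^{2k} \Lambda^{2m-1})^*$.
\end{proof}

\section{Counting subgroups via lattices} \label{sec:count}

The following reduction is standard.  We prove it in a way that
applies to all primes, including $p=2$.

\begin{lemma} \label{lem:subgroups}
  Summing over the admissible pairs $(M,N)$ with $M \subseteq U$, we
  have
  \[
  \zeta^\wedge_{\Delta_{m,n},p}(s) = \sum_{(M,N)} \lvert U : M
  \rvert^{-s} \, \lvert Z : N \rvert^{d-s}.
  \]
\end{lemma}

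\begin{proof}
  The profinite completion of a finitely generated nilpotent group is
  the product of its pro-$q$ completions over all primes~$q$.  Hence
  we have to count the open subgroups $H \cong G$ of the pro-$p$
  completion $G$ of $\Delta_{m,n}$.  Explicitly, $G$ is the set
  $U \times Z$ with the multiplication
  \[
  (x,y,z)(x',y',z') = (x+x',\, y+y',\, z+z'+x \cdot y'),
  \]
  the generators $a_\ee, b_\ff, c_i$ being $t^\ee, y_\ff, z_i$.  Thus
  $[G,G] = Z$ is central, $G/Z = U \cong \Z_p^d$, and commutators are
  given by the bracket.  For an open subgroup $H$ put $M = HZ/Z$ and
  $N = H \cap Z$.  Then
  $\lvert G:H \rvert = \lvert U:M \rvert \, \lvert Z:N \rvert$, and
  $[H,H] = [M,M]$ has finite index in~$N$.

  If $H \cong G$, then $H/[H,H]$ is torsion-free, so that $N = [H,H]$.
  An isomorphism $G \to H$ then induces isomorphisms $U \to M$ and
  $Z \to N$ that respect the bracket, and $(M,N)$ is admissible.
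  Conversely, let $(M,N) = (\sigma U, \tau Z)$ for an automorphism
  $(\sigma,\tau)$.  Any lifts to $H$ of the elements $\sigma t^\ee$
  and $\sigma y_\ff$, together with the elements $\tau z_i$, satisfy
  the relations of $\Delta_{m,n}$.  The resulting homomorphism
  $G \to H$ induces bijections $U \to M$ and $Z \to N$, so it is an
  isomorphism.

  Now fix an admissible pair with $M \subseteq U$; then
  $N = [M,M] \subseteq Z$.  The preimage of $M$ in $G/N$ is abelian,
  hence isomorphic to $M \oplus Z/N$.  The subgroups $H$ that give
  rise to $(M,N)$ correspond to the complements of $Z/N$ in this
  group, and there are
  $\lvert \Hom(M,Z/N) \rvert = \lvert Z:N \rvert^d$ of them.
\end{proof}

\begin{proposition} \label{prop:sum}
  Summing over the lattices $\Lambda \subseteq P_1$ and integers $k$
  such that
  \begin{equation} \label{equ:inclusions}
    p^k \Lambda^{m-1} \subseteq T^{m-1} \qquad \text{and} \qquad T^m
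    \subseteq p^k \Lambda^m,
  \end{equation}
  we have
  $\zeta^\wedge_{\Delta_{m,n},p}(s) = \sum_{\Lambda,k}
  p^{a(\Lambda,k) - b(\Lambda,k)s}$, where
  \begin{align*}
    p^{a(\Lambda,k)} & = \lvert \Lambda : T \rvert^d \cdot \lvert
      p^{2k} \Lambda^{2m-1} : p^k \Lambda^{m-1} T^m \rvert, \\
    p^{b(\Lambda,k)} & = \lvert \Lambda : T \rvert \cdot \lvert
      T^{m-1} : p^k \Lambda^{m-1} \rvert \cdot \lvert p^k \Lambda^m :
      T^m \rvert.
  \end{align*}
\end{proposition}

\begin{proof}
  The lattice $M = M(\Lambda,k,\phi)$ lies in $U$ if and only if
  \eqref{equ:inclusions} holds and
  $\phi \in (p^k \Lambda^{m-1} T^m)^*$.  By Corollary~\ref{cor:pairs},
  each $(\Lambda,k)$ in the sum therefore accounts for
  $\lvert p^{2k} \Lambda^{2m-1} : p^k \Lambda^{m-1} T^m \rvert$ pairs
  $(M,N)$ in Lemma~\ref{lem:subgroups}.  All of them satisfy
  $\lvert Z:N \rvert = \lvert \Lambda:T \rvert$ and
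  $\lvert U:M \rvert = \lvert T^{m-1} : p^k \Lambda^{m-1} \rvert \,
  \lvert p^k \Lambda^m : T^m \rvert$.
\end{proof}

By the elementary divisor theorem, for each lattice
$\Lambda \subseteq P_1$ there are a basis $u_1,\ldots,u_n$ of $T$ and
unique integers $\lambda_1 \geq \ldots \geq \lambda_n$ such that
\begin{equation} \label{equ:type}
  \Lambda = p^{-\lambda_1} \Z_p u_1 \oplus \ldots \oplus
  p^{-\lambda_n} \Z_p u_n.
\end{equation}
We call $\lambda = (\lambda_1,\ldots,\lambda_n)$ the \emph{type}
of~$\Lambda$.  The number of lattices of a given type is classical;
cf.\ \cite[V.(2.9)]{Ma}.  We include the short count.

\begin{lemma} \label{lem:type}
  Put $\delta_i = \lambda_i - \lambda_{i+1}$ for $1 \le i \le n-1$.
  The number of lattices of type $\lambda$ is
  \[
  \prod_{i=1}^{n-1} p^{i(n-i)\delta_i} \cdot \sum_{\substack{w \in W
      \\ \nu_i(w) \le \delta_i \text{ for all } i}} p^{-\ell(w)}.
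  \]
\end{lemma}

\begin{proof}
  These lattices form one orbit of $\GL(T) = \GL_n(\Z_p)$, and the
  stabiliser of \eqref{equ:type} is defined by
  $g_{ji} \in p^{\lambda_i - \lambda_j} \Z_p$ for $i<j$.  An integral
  matrix satisfying these conditions is block triangular modulo $p$,
  the block sizes $n_1,\ldots,n_h$ being the lengths of the constant
  runs of~$\lambda$.  The proportion of invertible $l \times l$
  matrices over $\mathbb{F}_p$ is $\pi_l = \prod_{i=1}^l (1-p^{-i})$.
  Counting matrices modulo a large power of $p$, we find that the
  stabiliser has index
  \[
  \prod_{i<j} p^{\lambda_i - \lambda_j} \cdot
  \frac{\pi_n}{\pi_{n_1} \cdots \pi_{n_h}}.
  \]
  The first factor is $\prod_i p^{i(n-i)\delta_i}$.  The second is a
  Gaussian multinomial coefficient in~$p^{-1}$.  By MacMahon's
  inversion formula \cite[Proposition~1.7.1]{St}, it is the sum of
  $p^{-\ell(w)}$ over those $w$ for which $w^{-1}$ is increasing on
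  each run, that is, $\nu_i(w) = 0$ whenever $\delta_i = 0$.
\end{proof}

\section{Computation of the local factors} \label{sec:comp}

We now prove Theorem~\ref{thm:main} by evaluating the sum in
Proposition~\ref{prop:sum}.  Write $\Lambda$ as in~\eqref{equ:type}.
All lattices in that proposition are then spanned by multiples of
monomials in $u_1,\ldots,u_n$, so inclusions and indices can be read
off one monomial at a time.

The inclusions \eqref{equ:inclusions} say that
$(m-1)\lambda_1 \le k \le m \lambda_n$.  Thus the conditions on
$(\lambda,k)$ are precisely that the integers
\begin{equation} \label{equ:delta}
  \delta_0 = k - (m-1)\lambda_1, \quad \delta_i = \lambda_i -
  \lambda_{i+1} \ \ (0<i<n), \quad \delta_n = m\lambda_n - k
\end{equation}
are non-negative.  Below, $\sum_i$ and $\prod_i$ run over
$1 \le i \le n-1$.  Adding the first and last equations gives
$\lambda_n = \delta_0 + \delta_n + (m-1) \sum_i \delta_i$.  Hence
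$(\lambda,k) \mapsto (\delta_0,\ldots,\delta_n)$ is a bijection onto
$\N_0^{n+1}$, and with
$\lvert \lambda \rvert = \lambda_1 + \ldots + \lambda_n = \log_p
\lvert \Lambda:T \rvert$ we have
\begin{equation} \label{equ:inverse}
  \begin{split}
    \lvert \lambda \rvert & = n\delta_0 + n\delta_n + \sum\nolimits_i
    \big( (m-1)n + i \big) \delta_i, \\
    k & = m \delta_0 + (m-1) \delta_n + m(m-1) \sum\nolimits_i
    \delta_i.
  \end{split}
\end{equation}

We first compute $b(\Lambda,k)$.  By symmetry, in the monomials of
degree $j$ in $l$ variables each variable has average exponent $j/l$.
Using this, then \eqref{equ:r1-r2} and~\eqref{equ:inverse}, we obtain
\begin{equation} \label{equ:b}
  \begin{split}
    b(\Lambda,k) & = \lvert \lambda \rvert + r_1 \big( k -
    \tfrac{m-1}{n} \lvert \lambda \rvert \big) + r_2 \big(
    \tfrac{m}{n} \lvert \lambda \rvert - k \big) \\
    & = (1+r_1) \lvert \lambda \rvert - (r_2-r_1) k
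    = \widetilde{B}_0 \delta_0 + \widetilde{B}_n \delta_n +
    \sum\nolimits_i B_i \delta_i.
  \end{split}
\end{equation}

To compute $a(\Lambda,k)$, consider one of the $\varrho$ monomials
$\mu = u_{j_1} \cdots u_{j_{2m-1}}$, where
$j_1 \le \ldots \le j_{2m-1}$.  The least $l$ with
$p^l \mu \in p^{2k} \Lambda^{2m-1}$ is
$2k - \lambda_{j_1} - \ldots - \lambda_{j_{2m-1}}$.  The least $l$
with $p^l \mu \in p^k \Lambda^{m-1} T^m$ is
$k - \lambda_{j_1} - \ldots - \lambda_{j_{m-1}}$, attained by taking
from $\Lambda$ the $m-1$ factors with the largest~$\lambda_j$.  The
contribution of $\mu$ to $\log_p$ of the index is the difference,
\[
\lambda_{j_m} + \ldots + \lambda_{j_{2m-1}} - k = \delta_n +
\sum_{h=m}^{2m-1} (\lambda_{j_h} - \lambda_n) = \delta_n +
\sum\nolimits_i \kappa_i(\mu) \, \delta_i,
\]
where $\kappa_i(\mu)$ is the number of $h \geq m$ with $j_h \le i$.

We claim that $\sum_\mu \kappa_i(\mu) = C_i$ for $1 \le i \le n$.
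Group the monomials by their middle index $j = j_m$; only $j \le i$
contributes.  The factors before the middle form an arbitrary monomial
of degree $m-1$ in $u_1,\ldots,u_j$, and those after it form one in
$u_j,\ldots,u_n$.  This gives
$\binom{m+j-2}{m-1} \binom{m+n-j-1}{m-1}$ monomials.  The middle
factor adds $1$ to $\kappa_i(\mu)$, and the later factors add
$(m-1)(i-j+1)/(n-j+1)$ on average, which proves the claim.
Consequently,
\begin{equation} \label{equ:a}
  \begin{split}
    a(\Lambda,k) & = d \lvert \lambda \rvert + \varrho \, \delta_n +
    \sum\nolimits_i C_i \delta_i \\
    & = \widetilde{A}_0 \delta_0 + \widetilde{A}_n \delta_n +
    \sum\nolimits_i \big( A_i - i(n-i) \big) \delta_i.
  \end{split}
\end{equation}

Inserting \eqref{equ:b}, \eqref{equ:a} and Lemma~\ref{lem:type} into
Proposition~\ref{prop:sum} yields
\[
\zeta^\wedge_{\Delta_{m,n},p}(s) = \sum_{w \in W} p^{-\ell(w)}
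\sum_{\delta_0, \delta_n \geq 0} \widetilde{X}_0^{\,\delta_0}
\widetilde{X}_n^{\,\delta_n} \; \prod\nolimits_i \, \sum_{\delta_i
  \geq \nu_i(w)} X_i^{\,\delta_i},
\]
and summing the geometric series gives the formula in
Theorem~\ref{thm:main}.

It remains to check the relations between the parameters.  We have
$C_0 = 0$, and $C_n = m \varrho$ because $\kappa_n(\mu) = m$ for
all~$\mu$.  Hence $A_0 = (m-1)\widetilde{A}_0$ and
$A_n = m \widetilde{A}_n$.  Comparing the coefficients of $\delta_0$
and $\delta_n$ in \eqref{equ:b} gives
\[
\widetilde{B}_0 = n(1+r_1) - m(r_2-r_1), \qquad \widetilde{B}_n =
n(1+r_1) - (m-1)(r_2-r_1),
\]
so that $B_0 = (m-1)\widetilde{B}_0$ and $B_n = m\widetilde{B}_n$.
\qed

\end{document}
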